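# Event Studies without an Outcome Model: Latent Selection, Minimax Weights, and Bias Diagnostics

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the timing of a staggered intervention depends on unobserved confounders, event studies usually rely on a model for untreated outcomes, such as parallel trends or a factor model. We show that a model for the timing can take its place, even though each unit starts treatment at most once and its propensity to do so cannot be estimated. The hazard of initiation may depend jointly on unobserved unit characteristics, unobserved common shocks, and past outcomes. Untreated outcomes need only be bounded. For $n$ units and a rollout spread over $T$ periods, we construct a weighted contrast that estimates the effect at event time $l$ with mean squared error of order $1/n+(l+1)/T$ whenever the hazard has a factor structure. This rate is minimax, already in a linear model with a unit effect and two lagged states. For hazards that are uniformly continuous in the observed state, we give a necessary and sufficient condition for uniformly consistent estimation, and show that our contrast succeeds whenever any estimator does. The weights yield an observable bound on the bias and finite-sample confidence intervals.

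## 1 Introduction

Event studies are a standard tool for evaluating treatments that units begin at different dates, such as job training, insurance coverage, or a new state law. Units seldom begin at random. Their timing reflects lasting characteristics that the investigator does not observe, as well as recent shocks to the outcome (Ashenfelter and Card, 1985). When both forces act, adjustment for observed histories is insufficient and parallel trends generally fails (Ghanem et al., 2022).

Two literatures address the problem. The first models the outcomes. It includes estimators based on parallel trends (Callaway and Sant'Anna, 2021; Sun and Abraham, 2021), synthetic controls under selection on unobservables (Arkhangelsky and Hirshberg, 2023), and nonparametric factor models (Athey and Imbens, 2025; Deaner et al., 2026). Zhang (2026) extends the last approach to staggered adoption with selection on past outcomes. He obtains root-$n$ inference from a dynamic outcome model in which histories reveal the latent confounder. The second literature models the assignment. It takes initiation to be random (Athey and Imbens, 2022; Roth and Sant'Anna, 2023) or governed by observed covariates (Shaikh and Toulis, 2021; Arkhangelsky et al., 2024). Shen et al. (2024) connect the two by writing event study estimators as weighted contrasts that approximate a hypothetical experiment.

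A gap remains between these literatures. As Shen et al. observe, exchangeability given an unobserved unit factor does not suffice for identification, and they turn to parallel trends at that point. Assignment-based methods that allow such a factor draw on repeated assignments. Arkhangelsky and Imbens (2022) compare treatment paths that share a sufficient statistic, and Abadie et al. (2024) estimate low-rank propensities from a matrix of assignments. Under staggered adoption, each unit supplies at most one event. It is therefore unclear whether a latent model for timing identifies anything without help from an outcome model.

This paper shows that it does. The reason is that the event study estimand averages over many initiation dates, while each unit keeps the same initiation rule throughout. An unknown rule can bias a contrast only by aligning with its residuals on many dates. We choose the weights sequentially so that no rule can do so.

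There are four contributions. (i) We construct a weighted contrast with mean squared error of order $1/n+(l+1)/T$ for arbitrary bounded outcomes, when the hazard has a factor structure that may interact with past outcomes (Theorem 1). (ii) We prove that the rate is minimax, including its dependence on the complexity of the hazard (Theorem 2), and that a very small model already forces it (Theorem 3). (iii) We characterize the latent models for timing that permit uniformly consistent estimation. One estimator is consistent in all of them, and pointwise consistency requires no rank or smoothness condition on the latent variables (Theorem 4). (iv) We decompose the error exactly and derive a bias diagnostic and confidence intervals. To our knowledge, these are the first results that leave outcomes unrestricted when the timing itself depends on both latent confounders and past outcomes.

We build on several earlier ideas. Abbring and van den Berg (2003) identify effects from the timing of events, with mixed proportional hazard models for both treatment and outcome. Fadlon and Nielsen (2019) use later adopters as controls. Chen (2023) analyzes synthetic controls as online learning under random timing, with guarantees relative to the best fixed weights; we bound the error for the causal effect itself. Choosing predictions to defeat an adaptive test of the residuals is the principle of defensive forecasting (Vovk et al., 2005). The log-determinant regularizer over semidefinite matrices comes from online matrix prediction (Hazan et al., 2012; Christiano, 2014; Moridomi et al., 2018). Our zero-diagonal smoother has the form used by Steck (2019). What is new in the construction is a combination of these devices that balances unobserved, unit-specific rules with no loss of logarithmic factors.

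Section 2 states the design. Section 3 builds the weights and gives the main theorems. Section 4 presents the decomposition and diagnostics, and Section 5 concludes. Proofs are in the Supplement.

## 2 An experimental perspective on latent selection

### 2.1 Setup

There are $n$ units and a rollout window $t=1,\dots,T$. Fix an event time $l\ge0$, put $L=l+1$, and suppose the panel is observed through period $T+l$. Let $G_i\in\{1,\dots,T+l,\infty\}$ be the initiation time of unit $i$, and let $Y_{it}(g)$ be its potential outcome under initiation at $g$. Before the decision in period $t$, we observe a state $H_{it}\in\mathcal X$ for each unit with $G_i\ge t$. The state may contain covariates and lagged outcomes.

We condition on the potential outcomes, the states along the untreated path, and all latent variables. Unless stated otherwise, only the $G_i$ are random.

Following Shen et al. (2024), we allow outcomes in levels or in differences. Let $Y^{\rm ref}_{it}$ be a reference value determined by the history of unit $i$ before $t$ and by fixed outside information. Examples are $0$ and $Y_{i,t-1}(\infty)$. Define
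$$Y^*_{it}=Y^{\rm obs}_{i,t+l}-Y^{\rm ref}_{it},\qquad y_{it}=Y_{i,t+l}(\infty)-Y^{\rm ref}_{it}.$$

**Assumption 1** (Consistency, no anticipation, and boundedness). $Y^{\rm obs}_{it}=Y_{it}(G_i)$; $Y_{it}(g)=Y_{it}(\infty)$ for $t<g$; and $|y_{it}|\le1$.

Nothing else is assumed about outcomes. Trends, dependence across units and periods, and treatment effects are unrestricted.

### 2.2 Target estimand

Let $n_{\rm tr}=\#\{i:G_i\le T\}$. The target is the aggregate event study effect
$$\tau_l=\frac1{n_{\rm tr}}\sum_{i:G_i\le T}\big\{Y_{i,G_i+l}(G_i)-Y_{i,G_i+l}(\infty)\big\},$$
which weights cohorts by their sizes. If $n_{\rm tr}=0$, we set $\tau_l$ and our estimators to zero.

### 2.3 Causal identification

**Assumption 2** (Independent and gradual initiation). The $G_i$ are independent. For constants $0<\lambda<\Lambda<T$ and all $t\le T+l$,
$$\Pr(G_i=t\mid G_i\ge t)=\rho_{it}/T,\qquad \lambda\le\rho_{it}\le\Lambda .$$

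The rates $\rho_{it}$ are conditional on all potential outcomes, so Assumption 2 permits confounding. The next assumption restricts its form. Let $\phi:\mathcal X\to\mathbb R^d$ be a known feature map with $\|\phi\|\le1$.

**Assumption 3** (Factor structure of initiation). There are matrices $\Theta_i$ and vectors $b_t$, of any dimension, such that for $t\le T$,
$$\rho_{it}=\phi(H_{it})^\top\Theta_i\,b_t,\qquad \max_i\|\Theta_i\|_F\le A,\qquad \frac1T\sum_{t\le T}\|b_t\|^2\le1. \tag{1}$$

Neither $\Theta_i$ nor $b_t$ is observed, and both may depend arbitrarily on the potential outcomes, including future ones. Special cases include:

- random initiation, $\rho_{it}=b_t$;
- unconfoundedness given the state, $\Theta_i=\Theta$;
- mixed proportional hazards, $\rho_{it}=a_ib_t$, and interactive effects, $\rho_{it}=a_i^\top b_t$;
- unit-specific responses to a recent shock, such as $\rho_{it}=(a_i+c_iY_{i,t-1})b_t$.

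The corresponding hypothetical experiment is a sequence of lotteries. In each period, every untreated unit has a small chance of starting. Its odds are set by a private rule $\Theta_i$, which responds to its own state and to common shocks but stays fixed over time.

To allow for misspecification, let $\delta(A)$ be the infimum of $\{(nT)^{-1}\sum_{i,\,t\le T}(\rho_{it}-\rho^\circ_{it})^2\}^{1/2}$ over arrays $\rho^\circ$ of the form (1).

## 3 Building contrasts by sequential balancing

### 3.1 Weighted contrasts

Let $\Phi_t$ be the $nd\times n$ block-diagonal matrix whose $i$th block is $1\{G_i\ge t\}\phi(H_{it})$. Let $\mathcal W$ be the set of positive semidefinite $nd\times nd$ matrices whose $n$ diagonal $d\times d$ blocks each have trace at most one. For $t=1,\dots,T$, carry out three steps.

*Step 1.* Solve the concave program
$$W_t=\arg\max_{W\in\mathcal W}\Big\{\frac1{8n}\sum_{u<t,\ u\equiv t\ (\mathrm{mod}\ L)}z_u^\top Wz_u+\log\det(I+W)\Big\}. \tag{2}$$

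*Step 2.* Set
$$Q_t=(I+\Phi_t^\top W_t\Phi_t)^{-1},\qquad K_t=I-Q_t\,\mathrm{diag}(Q_t)^{-1}.$$

*Step 3.* Once period $t+l$ is observed, set
$$\tilde y_{it}=1\{G_i>t+l\}\,y_{it},\qquad r_t=(I-K_t)\tilde y_t,\qquad z_t=\Phi_tr_t .$$

The estimator is
$$\hat\tau_l=\frac1{n_{\rm tr}}\sum_{t\le T}\Big\{\sum_{i:G_i=t}Y^*_{it}-\sum_{j:G_j>t+l}w_{jt}Y^*_{jt}\Big\},\qquad w_{jt}=\sum_{i:G_i=t}(K_t)_{ij}. \tag{3}$$
We write $\tilde\tau_l$ for the version whose control component, $n_{\rm tr}^{-1}\sum w_{jt}Y^*_{jt}$, is truncated to $[-1,1]$.

Step 1 locates the directions in which past residuals have accumulated. Step 2 predicts each unit from the other units so that the next residual is small in those directions. Every control in (3) is untreated through $t+l$, and the weights for cohort $t$ use no outcome from period $t$ onward. They do not depend on $A$, $\lambda$, $\Lambda$, or the number of factors.

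Define the *imbalance*
$$\mathcal I=\max_{W\in\mathcal W}\sum_{t\le T}z_t^\top Wz_t .$$

**Proposition 1** (Balance). Under Assumption 1, the following hold for every realization.

(a) $K_t$ has zero diagonal, $\|K_t\|_{\rm op}\le2$, $\|I-K_t\|_{\rm op}\le2$, and $\|K_t\|_F^2\le n$.

(b) $\mathcal I\le8n(nL+T)$.

Raw outcomes in place of residuals can have imbalance of order $n^2T$. Independent noise has imbalance of order $n^2+nT$ when $d=1$ and $\phi=1$. Thus, at $l=0$, the procedure leaves residuals as balanced as noise, whatever the outcomes are.

### 3.2 Finite-sample properties

**Theorem 1** (Estimation without an outcome model). Suppose Assumptions 1 and 2 hold and $\Lambda L\le T$. For every $A\ge0$,
$$\Big[\mathbb E\Big\{\frac{n_{\rm tr}}n(\hat\tau_l-\tau_l)\Big\}^2\Big]^{1/2}\le\varepsilon(A):=5\sqrt{\frac\Lambda n}+\frac{\Lambda L}T+A\sqrt{8\Big(\frac1n+\frac LT\Big)}+2\delta(A). \tag{4}$$
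With $p=1-e^{-\lambda}$, we also have $\mathbb E(\tilde\tau_l-\tau_l)^2\le4\varepsilon(A)^2/p^2+16/(pn)$.

Under Assumption 3, $\delta(A)=0$ and the mean squared error is of order $1/n+L/T$. The bound involves neither $d$ nor the number of factors.

The same contrast remains valid if Assumption 3 fails but the reference values forecast well. The next result is read conditionally on the latent effects that drive selection.

**Proposition 2** (Double robustness). Suppose Assumptions 1 and 2 hold with arbitrary fixed rates and $\Lambda L\le T$. Let the untreated outcomes and states be random and independent of $(G_i)$. Let $\mathcal G_t$ be generated by the untreated outcomes through $t$ and the states through $t+1$, and put $e_{it}=\mathbb E(y_{it}\mid\mathcal G_{t-1})$. If $y_{1t},\dots,y_{nt}$ are uncorrelated given $\mathcal G_{t-1}$, the left side of (4) is at most
$$7\sqrt{\frac\Lambda n}+\frac{\Lambda L}T+2\Lambda\Big(\frac1{nT}\sum_{i,t}\mathbb E\,e_{it}^2\Big)^{1/2}.$$

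### 3.3 Minimax optimality

In the rest of Section 3, take $Y^{\rm ref}_{it}=0$. The minimax risk of a model is the infimum, over all estimators, of the largest mean squared error for $\tau_l$ over all outcomes, states, and rates in the model.

**Theorem 2** (Minimax rate). Suppose $\|\phi(x_0)\|=1$ for some $x_0$. For all $n\ge1$, $T>\Lambda$, $l\ge0$, and $A\ge2\Lambda$, the minimax risk under Assumptions 1–3 is of order
$$\min\Big\{1,\ A^2\Big(\frac1n+\frac LT\Big)\Big\},$$
with constants depending only on $(\lambda,\Lambda)$. The estimator $\tilde\tau_l$ attains this order.

The lower bound uses hazards with many factors. The next result shows that a unit effect combined with feedback already forces the same rate in $n$, $T$, and $L$.

**Theorem 3** (A unit effect and two lagged states). Let $T\ge2$. Under Assumptions 1 and 2, consider the model
$$\rho_{it}=a_i+\beta^\top H_{it},\qquad H_{it}\in[-1,1]^2,\quad a_i\in[\tfrac34,\tfrac54],\quad\|\beta\|_1\le\tfrac14 .$$
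Its minimax risk is of order $\min\{1,\,1/n+L/T\}$, with absolute constants.

In the proof of the $L/T$ bound, the two states are functions of the unit's own past outcomes. The competing designs have identical observed-data distributions, so additional units cannot remove this term. Hence the event times that can be learned uniformly are exactly those with $l=o(T)$, and root-$n$ accuracy requires $T$ of order at least $nL$.

### 3.4 Designs that identify the effect

Now replace (1) by a general latent model
$$\rho_{it}=\rho(U_i,V_t,H_{it})\in[\lambda,\Lambda]. \tag{5}$$
Here $U_i$ and $V_t$ are unobserved elements of arbitrary sets, and $\mathcal X$ is a compact metric space.

Say that a function $f(u,v)$ *shatters* if there are levels $\rho_-<\rho_+$ with the following property. For every finite binary matrix $(B_{im})$, there are points $u_i$ and $v_m$ with $f(u_i,v_m)\ge\rho_+$ when $B_{im}=1$ and $f(u_i,v_m)\le\rho_-$ when $B_{im}=0$. This is a form of infinite scale-sensitive dimension (Alon et al., 1997). Continuous functions on products of compact metric spaces do not shatter. Nor does $F(u^\top v)$ for monotone $F$ and $u,v\in\mathbb R^r$, even if $F$ is discontinuous.

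For each $k$, fix a finite partition $\mathcal P_k$ of $\mathcal X$ into cells of diameter at most $1/k$. Choose any sequence $J_n\to\infty$ and use the features
$$\phi(x)=\big(2^{-k/2}1\{x\in c\}\big)_{k\le J_n,\ c\in\mathcal P_k}.$$
The resulting estimator does not use $\rho$.

**Theorem 4** (Necessary and sufficient condition). Suppose Assumptions 1 and 2 hold with rates (5). Limits are taken as $n\to\infty$ and $L/T\to0$.

(a) Let $\rho$ be continuous in $x$, uniformly in $(u,v)$.

- If no slice $\rho(\cdot,\cdot,x)$ shatters, then $\mathbb E(\tilde\tau_l-\tau_l)^2\to0$ uniformly over all latent variables, states, and outcomes.
- If some slice shatters, the minimax risk is bounded below by a positive constant for all $n$, $T>\Lambda$, and $l$, even when $\rho$ is known.

(b) Let $\rho$ be measurable in $(u,v)$ and continuous in $x$. Suppose the latent variables are random and every pair $(U_i,V_t)$ has the same fixed product law $P_U\times P_V$. Then the unconditional mean squared error of $\tilde\tau_l$ tends to zero.

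Part (b) allows any dependence of the outcomes and states on the latent variables. The continuity condition in part (a) cannot simply be dropped. If each unit reacts discontinuously when its state crosses a private threshold, no estimator is uniformly consistent, although no slice shatters (Section S4).

## 4 Decomposition and diagnostics

### 4.1 Exact decomposition of the error

Put $D_{it}=1\{G_i=t\}$, $\pi_{it}=1\{G_i\ge t\}\rho_{it}/T$, and $\xi_{it}=D_{it}-\pi_{it}$. By (3), $n_{\rm tr}(\hat\tau_l-\tau_l)=\sum_tD_t^\top(y_t-K_t\tilde y_t)$. Therefore
$$n_{\rm tr}(\hat\tau_l-\tau_l)=\underbrace{\sum_t\xi_t^\top(y_t-K_t\tilde y_t)}_{S}+\underbrace{\sum_t\pi_t^\top(y_t-\tilde y_t)}_{O}+\underbrace{\sum_t\pi_t^\top r_t}_{B}. \tag{6}$$
The term $S$ is lottery noise. The term $O$ comes from controls lost to treatment before the outcome is measured. The term $B$ is confounding.

**Proposition 3** (Components of the error). Under the conditions of Theorem 1,
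$$\mathbb E S^2\le25\Lambda n,\qquad |O|\le\frac{\Lambda Ln}T,\qquad |B|\le A\sqrt{\mathcal I/T}+2n\delta(A).$$
The last two bounds hold for every realization.

### 4.2 Diagnostics

The imbalance $\mathcal I$ is the value of a semidefinite program in observed quantities. It therefore serves as a balance diagnostic for confounders that are never observed. Under Assumption 3, Proposition 3 and Chebyshev's inequality show that
$$\hat\tau_l\ \pm\ \frac1{n_{\rm tr}}\Big\{A\sqrt{\mathcal I/T}+\frac{\Lambda Ln}T+5\sqrt{\frac{\Lambda n}\alpha}\Big\}$$
covers $\tau_l$ with probability at least $1-\alpha$ in finite samples. The interval is the whole line if $n_{\rm tr}=0$. As in bias-aware inference generally (Armstrong and Kolesár, 2018), $A$ and $\Lambda$ are sensitivity parameters supplied by the investigator.

The dispersion of the weights is also controlled. Proposition 1(a) gives $\sum_{j,t}w_{jt}^2\le4n_{\rm tr}$, whereas the squared weights on the treated sum to $n_{\rm tr}$. Balancing thus costs at most a constant factor in squared weight.

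## 5 Summary and remarks

A latent model for treatment initiation can identify event study effects without any model for outcomes, even when initiation responds to past outcomes. Under a factor structure for the hazard, the minimax risk is of order $1/n+(l+1)/T$. Within the class (5), and under uniform continuity in the state, uniformly consistent estimation is possible exactly when no slice of the hazard shatters.

The approach needs a rollout with many dates, as in administrative data on individual events. With a handful of cohorts, as in the Castle Doctrine study examined by Shen et al. (2024), the bounds are uninformative. Theorem 2 shows that further assumptions are then unavoidable.

Other limitations remain. The control weights can be negative and need not sum exactly to the cohort size. The constants are not sharp, and we have not studied numerical performance. Initiation must be independent across units given the common shocks, which excludes policy diffusion between neighbors. Relaxing this condition, and finding the best rate attainable with nonnegative weights, are natural next questions.

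# Supplementary Materials

## S1 Balance of the weights

**Proof of Proposition 1(a).** Drop the index $t$ and put $\Gamma=I+\Phi^\top W\Phi$, so that $Q=\Gamma^{-1}$. We have $\Gamma\succeq I$. Also $\Gamma_{jj}\le2$, because $\|\phi\|\le1$ and each diagonal block of $W$ has trace at most one. Hence $0\prec Q\preceq I$ and $Q_{jj}\ge1/\Gamma_{jj}\ge1/2$.

Let $\Delta=\mathrm{diag}(Q)^{-1}\preceq2I$. Then $I-K=Q\Delta$ has unit diagonal and norm at most 2. Next, $K=\{\mathrm{diag}(Q)-Q\}\Delta$. Both matrices in braces lie between $0$ and $I$, so $\|K\|_{\rm op}\le2$. Finally, column $j$ of $K$ has squared norm
$$(Q^2)_{jj}/Q_{jj}^2-1\le1/Q_{jj}-1\le1.\qquad\square$$

**Proof of Proposition 1(b).** Since $\Phi_t^\top\Phi_t\preceq I$ and $r_t=Q_t\Delta_t\tilde y_t$,
$$z_t^\top(I+W_t)z_t\le r_t^\top\Gamma_tr_t=(\Delta_t\tilde y_t)^\top Q_t(\Delta_t\tilde y_t)\le4n. \tag{S1}$$

Put $\eta=1/(8n)$ and fix a residue class modulo $L$. For a date $t$ in the class, let $F_t(W)$ be the objective in (2). It is strictly concave on the compact convex set $\mathcal W$. Write $F_t(W)=\eta\langle W,\Sigma\rangle+\log\det(I+W)$, where $\Sigma$ is the sum of the earlier matrices $z_uz_u^\top$ in the class. For $W\in\mathcal W$, define
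$$X=(I+W_t)^{-1/2}(I+W)(I+W_t)^{-1/2},\qquad\zeta=(I+W_t)^{1/2}z_t .$$
The first-order condition at $W_t$ gives
$$\eta\langle W-W_t,\Sigma\rangle\le-\langle(I+W_t)^{-1},W-W_t\rangle=nd-\mathrm{tr}X .$$
Moreover, $z_t^\top Wz_t\le\zeta^\top X\zeta$.

Let $P=I-\eta\zeta\zeta^\top$. By (S1), $P\succ0$ and $\det P\ge1/2$. Using $\log\det(PX)\le\mathrm{tr}(PX)-nd$, we obtain
$$F_t(W)+\eta z_t^\top Wz_t-F_t(W_t)\le nd-\mathrm{tr}(PX)+\log\det X\le-\log\det P\le1 .$$
Thus each date raises the optimal value by at most one. The initial value is at most $\max_{\mathcal W}\mathrm{tr}\,W=n$. Since $\log\det(I+W)\ge0$, a class with $T'$ dates satisfies $\eta\sum z_t^\top Wz_t\le n+T'$ for every $W\in\mathcal W$. Summing over the $L$ classes proves the claim. $\square$

## S2 Error of the weighted contrast

Let $\mathcal F_s$ be generated by the events $\{G_i=u\}$ for $i\le n$ and $u\le s$. Given $\mathcal F_{t-1}$, the $\xi_{it}$ are independent across $i$, with mean zero and variance at most $\Lambda/T$. Program (2) uses only dates $u$ with $u+l\le t-1$, so $K_t$ is $\mathcal F_{t-1}$-measurable. We write $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

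**Proof of Proposition 3.**

*The term $O$.* The product $\pi_{it}(y_{it}-\tilde y_{it})$ vanishes unless $t\le G_i\le t+l$. For each unit this happens on at most $L$ dates, and each product is at most $\Lambda/T$ in absolute value.

*The term $B$.* Let $\rho^\circ$ have the form (1) with $A>0$, and stack the $\Theta_i$ into $\Theta$. Then $\Theta\Theta^\top/A^2\in\mathcal W$. The contribution of $\rho^\circ$ to $B$ is $T^{-1}\sum_tb_t^\top\Theta^\top z_t$, and
$$\Big|\frac1T\sum_tb_t^\top\Theta^\top z_t\Big|\le\frac1{\sqrt T}\Big(\sum_tz_t^\top\Theta\Theta^\top z_t\Big)^{1/2}\le A\sqrt{\mathcal I/T}.$$
If $A=0$, this contribution is zero. Since $\sum_t\|r_t\|^2\le4nT$, the contribution of $\rho-\rho^\circ$ is at most $2n$ times their root mean square distance. Take the infimum over $\rho^\circ$.

*The term $S$.* Fix $j$ and $t$, and for $t-1\le s\le t+l$ put $q_s=\prod_{u=s+1}^{t+l}(1-\rho_{ju}/T)$. The process $1\{G_j>s\}q_s$ has increments $-q_s\xi_{js}$ and ends at $1\{G_j>t+l\}$. Hence
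$$\tilde y_{jt}=\mu_{jt}-\sum_{s=t}^{t+l}c_{jts}\,\xi_{js},$$
where $\mu_{jt}$ is $\mathcal F_{t-1}$-measurable, $c_{jts}$ is nonrandom, and both lie in $[-1,1]$. Accordingly $S=S_1+S_2+S_3$, with
$$S_1=\sum_t\xi_t^\top(y_t-K_t\mu_t),\qquad S_2=\sum_t\sum_{i\ne j}(K_t)_{ij}c_{jtt}\,\xi_{it}\xi_{jt},$$
$$S_3=\sum_s\sum_j\xi_{js}E_{js},\qquad E_{js}=\sum_{t\le T:\ s-l\le t<s}c_{jts}(K_t^\top\xi_t)_j .$$
The restriction $i\ne j$ in $S_2$ uses the zero diagonal of $K_t$. Each of the three sums is a martingale.

Since $\|y_t-K_t\mu_t\|\le3\sqrt n$, we have $\mathbb ES_1^2\le9\Lambda n$. Each summand of $S_2$ has conditional variance at most $2\|K_t\|_F^2(\Lambda/T)^2$, so $\mathbb ES_2^2\le2n\Lambda^2/T$.

For $S_3$, the variable $E_{js}$ is $\mathcal F_{s-1}$-measurable and is itself a sum of martingale differences in $t$. There are $Tl$ pairs $(t,s)$, and $\mathbb E\|K_t^\top\xi_t\|^2\le n\Lambda/T$. Therefore
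$$\mathbb ES_3^2\le\frac\Lambda T\sum_{s,j}\mathbb EE_{js}^2\le\frac{n\Lambda^2l}T .$$
Using $\sqrt2+\sqrt l\le\sqrt{3L}$ and $\Lambda L\le T$, we conclude that
$$\|S\|_2\le3\sqrt{\Lambda n}+\Lambda\sqrt{3nL/T}\le5\sqrt{\Lambda n}.\qquad\square$$

**Proof of Theorem 1.** Inequality (4) follows from (6), Proposition 3, and Proposition 1(b).

The mean of $y_{i,G_i}$ over treated units lies in $[-1,1]$. So truncation does not increase the error, and $|\tilde\tau_l-\tau_l|\le2$. Each unit starts by period $T$ with probability at least $p$, so Chebyshev's inequality gives $\Pr(n_{\rm tr}<pn/2)\le4/(pn)$. Split the expectation on this event. $\square$

**Proof of Proposition 2.** The bounds on $S$ and $O$ hold conditionally on the outcomes and states. Let $C_t=\mathrm{diag}(1\{G_i>t+l\})$ and $a_t=C_t(I-K_t)^\top\pi_t$. Then $\|a_t\|\le2\Lambda\sqrt n/T$ and
$$B=\sum_ta_t^\top e_t+\sum_ta_t^\top(y_t-e_t).$$
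By Cauchy–Schwarz, the first sum has $L^2$ norm at most $2\Lambda n\{(nT)^{-1}\sum\mathbb Ee_{it}^2\}^{1/2}$.

Given $(G_i)$, the vector $a_t$ is $\mathcal G_{t-1}$-measurable and $y_t$ is $\mathcal G_{t+l}$-measurable. Thus terms of the second sum in the same residue class modulo $L$ are orthogonal. Each has second moment at most $4\Lambda^2n/T^2$. The second sum therefore has second moment at most $LT\cdot4\Lambda^2n/T^2\le4\Lambda n$. $\square$

## S3 Lower bounds

### S3.1 A common construction

Let $m(t)=\lceil t/L\rceil$ and $M=\lceil T/L\rceil$. Block $m$ consists of the periods with $m(t)=m$. The multiples of $L$ in the observed panel are exactly $L,2L,\dots,ML$.

We use two priors indexed by $s\in\{-1,1\}$. Units are independent and identically distributed, and each has signs $\sigma_1,\sigma_2,\dots$. The law of $(\sigma,G)$ does not depend on $s$. Treated outcomes are zero, and so are untreated outcomes in the first $l$ periods. For $1\le t\le T$, set
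$$Y_{i,t+l}(\infty)=s\,\sigma_{i,m(t)} .$$
Thus $s\sigma_m$ is observed exactly when $m\le M$ and $G>mL$.

**Lemma S1.** Suppose the observed data have the same law under both priors, and $\mathbb E(\sigma_{m(t)}\mid G=t)\ge\epsilon\ge0$ for all $t\le T$. Then every estimator has average risk at least $p\epsilon^2$ over the two priors.

*Proof.* Condition on $(G_i)$ with $n_{\rm tr}>0$, an event of probability at least $p$. The conditional mean $a$ of the estimator does not depend on $s$. The conditional mean of $\tau_l$ is $-s\bar\epsilon$ for some $\bar\epsilon\ge\epsilon$. By Jensen's inequality, the average conditional risk is at least $\{(a+\bar\epsilon)^2+(a-\bar\epsilon)^2\}/2\ge\epsilon^2$. $\square$

**Lemma S2** (Two-level design). Let $\lambda\le\rho_-<\rho_+\le\Lambda$. Draw $\sigma_1,\dots,\sigma_{M+1}$ independently, with $\Pr(\sigma_m=\pm1)$ proportional to $(1-\rho_\pm/T)^{-L}$. Use the rate $\rho_\pm$ in block $m$ when $\sigma_m=\pm1$, and keep the state constant. Then Lemma S1 applies with $\epsilon=(\rho_+-\rho_-)/(\rho_++\rho_-)$.

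*Proof.* The probability of drawing a given sign and surviving its block is the same for both signs. Only the signs of completed blocks are observed. So, given $G$, the observed signs are independent and uniform, and the data law does not depend on $s$.

If $t$ is the $k$th period of block $m$, the odds of $\sigma_m=1$ given $G=t$ are
$$\frac{\rho_+}{\rho_-}\Big(\frac{1-\rho_-/T}{1-\rho_+/T}\Big)^{L-k+1}\ge\frac{\rho_+}{\rho_-}.\qquad\square$$

### S3.2 Proof of Theorem 2

If $\Lambda L\le T$, the upper bound follows from Theorem 1 and $|\tilde\tau_l-\tau_l|\le2$. Otherwise $A^2L/T\ge4\Lambda$, and the second fact suffices.

For the lower bound, apply Lemma S2 with state $x_0$ and $\rho_\pm=\bar\rho\pm e$, where
$$\bar\rho=\frac{\lambda+\Lambda}2,\qquad e=\min\Big\{\frac{\Lambda-\lambda}2,\ \frac A{2\sqrt{\min(M,n)}}\Big\}.$$
For $t\le T$, the rate is $\rho_{it}=\bar\rho+e\sigma_{i,m(t)}=\theta_i^\top b_t$ under either of two factorizations. With $\mathbf e_k$ denoting a coordinate vector, these are
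$$\theta_i=\sqrt2\,\big(\bar\rho,\ e\sigma_{i1},\dots,e\sigma_{iM}\big),\qquad b_t=\big(1,\ \mathbf e_{m(t)}\big)/\sqrt2,$$
$$\theta_i=\sqrt2\,\big(\bar\rho,\ e\sqrt n\,\mathbf e_i\big),\qquad b_t=\big(1,\ \sigma_{1,m(t)}/\sqrt n,\dots,\sigma_{n,m(t)}/\sqrt n\big)/\sqrt2 .$$
In both, $\|b_t\|=1$. The better one has $\|\theta_i\|^2=2\bar\rho^2+2e^2\min(M,n)\le A^2$. So Assumption 3 holds with $\Theta_i=\phi(x_0)\theta_i^\top$.

The minimax risk is thus at least $p(e/\bar\rho)^2$. To finish, use $1/\min(M,n)\ge\frac14\min\{1,\,1/n+L/T\}$ and $A\ge2\Lambda$. $\square$

### S3.3 Proof of Theorem 3

The upper bound follows as above, with $\phi(x)=(1,x)/\sqrt3$, $b_t=1$, $A=3$, $\lambda=1/2$, and $\Lambda=3/2$.

For the $1/n$ lower bound, take $\rho_{it}=1$, a constant state, zero treated outcomes, and independent uniform signs as untreated outcomes. The missing outcomes are independent of the data, so the Bayes risk is at least $p/n$.

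For the $L/T$ bound, put $\gamma=1/(2\sqrt M)$ and give each unit a uniform type $u\in\{-1,1\}$. Start from $h_1=0$. In period $t$, set
$$\rho_t=1+\frac{u-h_t}4,\qquad h_t^+=h_t-\frac{1-h_t^2}{4(T-1)} .$$
If $t$ is not a multiple of $L$, let $h_{t+1}=h_t^+$. If $t=mL$, draw $\sigma_m$ with
$$\Pr(\sigma_m=\pm1\mid u,\sigma_1,\dots,\sigma_{m-1})=\frac{1\pm\gamma(u-h_t^+)}2,$$
and let $h_{t+1}=h_t^++\gamma\sigma_m\{1-(h_t^+)^2\}$. The recursion does not involve $G$, which is drawn from the rates $\rho_t$. Write $h_t=f_t(\sigma)$, where $f_t$ depends only on the signs drawn before $t$.

We claim that $h_t$ is the mean of $u$ given $G\ge t$ and those signs. In particular, $|h_t|\le1$. Suppose the claim holds at $t$. Given the earlier signs, the hazard is then exactly $1/T$, and Bayes' rule gives
$$\mathbb E(u\mid G=t,\text{ earlier signs})=h_t+\frac{1-h_t^2}4,\qquad\mathbb E(u\mid G>t,\text{ earlier signs})=h_t^+ .$$
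If $t=mL$, then $\sigma_m$ is uniform among survivors, and another application of Bayes' rule gives the mean $h_{t+1}$. This proves the claim. It also shows that, given $G$, the observed signs are independent and uniform.

Let the state be $H_t=(f_t(s\sigma),f_t(-s\sigma))$. This is a fixed function of past observed outcomes, so the data law does not depend on $s$. One coordinate of $H_t$ equals $h_t$. Both priors therefore lie in the model, with $a=1+u/4$ and $\beta=(-\frac14,0)$ or $(0,-\frac14)$.

Now take $t\le T$ in block $m$. No sign is drawn in periods $t,\dots,mL-1$. So $h^+_{mL}$ is a function of the earlier signs, and $h^+_{mL}\le h_t$. Hence
$$\mathbb E(\sigma_m\mid G=t,\text{ earlier signs})=\gamma\Big\{h_t+\frac{1-h_t^2}4-h^+_{mL}\Big\}\ge\frac{\gamma(1-h_t^2)}4 .$$
Given $G=t$, the variable $h_t$ is a drift of size at most $1/4$ plus a martingale with $L^2$ norm at most $\gamma\sqrt M=1/2$. Thus $\mathbb E(h_t^2\mid G=t)\le9/16$.

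Lemma S1 now applies with $\epsilon=7\gamma/64$. Since $\gamma^2=1/(4M)\ge\frac18\min\{1,L/T\}$, the proof is complete. $\square$

## S4 General latent models

We use two published results.

*Entropy bound* (Mendelson and Vershynin, 2003, Theorem 1). Let $\mathcal H$ be a class of functions bounded by one. Let $\mathrm{fat}(\gamma)$ be the largest number of points $v_j$, with levels $s_j$, such that every pattern of the inequalities $f(v_j)\ge s_j+\gamma$ and $f(v_j)\le s_j$ is realized in $\mathcal H$. For any probability measure and $0<\epsilon<1$, an $\epsilon$-separated subset of $\mathcal H$ in $L^2$ has at most $(2/\epsilon)^{C\,\mathrm{fat}(c\epsilon)}$ elements. Here $c$ and $C$ are absolute constants.

*Induced bipartite Ramsey theorem* (Diestel, 2017, Section 9.3). For every finite bipartite graph $P$ and integer $q$, there is a finite bipartite graph $P'$ with the following property. Every $q$-coloring of the edges of $P'$ contains an induced copy of $P$, with sides preserved, whose edges have one color. The case of $q$ colors follows from two colors by iteration.

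**Proof of Theorem 4.**

*A reduction.* Fix $\epsilon>0$ and a level $k$, and choose a point $x_c$ in each cell $c\in\mathcal P_k$. Consider arrays
$$\rho^\circ_{it}=\sum_{c\in\mathcal P_k}1\{H_{it}\in c\}\sum_{j=1}^qf_{icj}\,g_{tcj},\qquad|f_{icj}|,|g_{tcj}|\le F. \tag{S2}$$
Put $N=q|\mathcal P_k|$. Once $J_n\ge k$, such an array has the form (1) with $A=2^{k/2}F^2N$. To see this, take $b_t=(g_{tcj})/(F\sqrt N)$, and let $\Theta_i$ have the entry $2^{k/2}F\sqrt Nf_{icj}$ in row $(k,c)$ and column $(c,j)$, with zeros elsewhere.

Suppose we can approximate the rates within $2\epsilon$ in root mean square by (S2), with $k$, $q$, and $F$ independent of $n$ and $T$. Then $\limsup\varepsilon(A)\le4\epsilon$ in Theorem 1. Since $\epsilon$ is arbitrary and the estimator does not depend on $A$, consistency follows.

*Part (a), sufficiency.* Choose $k$ so that $|\rho(u,v,x)-\rho(u,v,x_c)|\le\epsilon$ for all $u$, $v$, and $x\in c$.

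For each $c$, the class $\{\rho(u,\cdot,x_c)\}_u$ has finite $\mathrm{fat}(\gamma)$ for every $\gamma>0$. Otherwise, by the pigeonhole principle, arbitrarily large shattered sets would have all their levels in one fixed interval $[s,s+\gamma/2]$. The slice would then shatter with $\rho_-=s+\gamma/2$ and $\rho_+=s+\gamma$.

Apply the entropy bound, after rescaling, to the empirical measure of $V_1,\dots,V_T$. The rows of the matrix $(\rho(U_i,V_t,x_c))$ are each within $\epsilon/|\mathcal P_k|^{1/2}$, in root mean square, of one of $q$ representative rows. The number $q$ does not depend on $n$, $T$, or the latent variables. Let $g_{tcj}$ be the representatives, and let $f_{icj}$ indicate which one is assigned to unit $i$. Summing squared errors over cells shows that (S2) is within $2\epsilon$ of the rates.

*Part (b).* Let $\omega_k(u,v)$ be the modulus of continuity of $\rho(u,v,\cdot)$ at scale $1/k$. It is measurable and bounded, and it tends to zero pointwise. Choose $k$ so that its norm in $L^2(P_U\times P_V)$ is at most $\epsilon$.

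Finite sums of products of bounded functions of $u$ and of $v$ are dense in this space. Approximate each $\rho(\cdot,\cdot,x_c)$ by such a sum within $\epsilon/|\mathcal P_k|^{1/2}$. This gives (S2) with expected mean square error at most $4\epsilon^2$. Apply Theorem 1 conditionally and take expectations.

*Part (a), necessity.* Let $f=\rho(\cdot,\cdot,x)$ shatter with levels $\rho_-<\rho_+$, and hold the state at $x$. Fix $n$, $T$, $l$, and $\nu>0$. Divide $[\lambda,\Lambda]$ into $q$ intervals of length at most $\nu$.

Let $P$ be the bipartite graph whose adjacency matrix has all $2^{M+1}$ binary rows of length $M+1$. Applying the Ramsey theorem to bipartite complements gives a graph $P_1$ in which every $q$-coloring of the non-edges contains an induced copy of $P$ with non-edges of one color. Applying it to $P_1$ gives a graph $P_2$.

Realize $P_2$ by $f$, and color each pair by the interval that contains its value. We find a copy of $P_1$ with edges of one color. Inside it is a copy of $P$ whose non-edges also have one color. Hence there are points $u(\sigma)$ for $\sigma\in\{\pm1\}^{M+1}$, points $v_1,\dots,v_{M+1}$, and values $\rho'_\pm\in[\lambda,\Lambda]$ such that
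$$\rho'_+-\rho'_-\ge\rho_+-\rho_-,\qquad|f(u(\sigma),v_m)-\rho'_\pm|\le\nu\quad\text{when }\sigma_m=\pm1 .$$

Draw the signs as in Lemma S2 with levels $\rho'_\pm$, and set $U_i=u(\sigma_i)$ and $V_t=v_{m(t)}$. The resulting design lies in model (5). Coupling the initiation lotteries shows that it is within total variation distance $n\nu(T+l)/T$ of the two-level design.

Estimators may be truncated to $[-1,1]$ under these priors, so the loss is at most 4. The minimax risk is therefore at least
$$p\Big(\frac{\rho_+-\rho_-}{2\Lambda}\Big)^2-\frac{4n\nu(T+l)}T .$$
Let $\nu\to0$. $\square$

**Private thresholds.** Let $u=(c,s)$, and let the rate be $\rho_+$ if $s(c-x)>0$ and $\rho_-$ otherwise. The rate does not depend on $v$, so no slice shatters. In the design of Lemma S2, set
$$c_i=\sum_{m\le M+1}2^{-m}s\sigma_{im},\qquad H_{it}=\sum_{m<m(t)}2^{-m}s\sigma_{im}.$$
The state is a fixed function of past observed outcomes, and $s(c_i-H_{it})$ has the sign of $\sigma_{i,m(t)}$. The two-level design thus belongs to this model. By Lemma S1, its minimax risk is bounded away from zero for all $n$ and $T$.
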